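\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{\mathord{\restriction}}

\title{Free automorphism groups above the dominating number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
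Let $\lambda$ be a cardinal that is at least the dominating number $\dd$, for example any $\lambda\geq2^{\aleph_0}$. We prove in $\ZFC$ that in every characteristic there is a field of cardinality $\lambda$ whose automorphism group is free of rank greater than $\lambda$. The rank can be taken to be $2^\lambda$ if $\cof([\lambda]^{\aleph_0})=\lambda$ or $2^\lambda=\lambda^{\aleph_0}$. L\"ucke and Shelah obtained such fields for $\lambda=\lambda^{\aleph_0}$. Our result covers all uncountable strong limit cardinals. At those of countable cofinality it refutes a published statement of Shelah, of which we prove a corrected form. We also determine, under the Singular Cardinal Hypothesis, all $\lambda\geq 2^{\aleph_0}$ at which rank $2^\lambda$ occurs, and we show by forcing that our hypotheses cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

A field of infinite cardinality $\lambda$ has at most $2^\lambda$ automorphisms, and every group of cardinality at most $\lambda$ is the automorphism group of such a field. For larger groups the situation is much less clear. This paper deals with the case of free groups, which goes back to Evans for $\lambda=\aleph_0$ and to Just, Shelah and Thomas \cite{JST} for uncountable $\lambda$.

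\begin{question}[see {\cite[Question 1.1]{LS}}]\label{q:main}
For which infinite cardinals $\lambda$ does some field of cardinality $\lambda$ have a free automorphism group of rank greater than $\lambda$? When can the rank be $2^\lambda$?
\end{question}

Shelah \cite{Sh744} showed that there is no such field for $\lambda=\aleph_0$. For regular uncountable $\lambda=\lambda^{<\lambda}$, such fields can be added by forcing \cite{JST}. The closest earlier result is the following theorem of L\"ucke and Shelah. Throughout, $p$ is $0$ or a prime.

\begin{theorem}[{\cite[Theorem 1.4]{LS}}]\label{t:LS}
If $\lambda=\lambda^{\aleph_0}$, then some field of characteristic $p$ and cardinality $\lambda$ has a free automorphism group of rank $2^\lambda$.
\end{theorem}

They also obtained ranks greater than $\lambda$ from trees of uncountable cofinality with many branches, and from inner models with a covering property.

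Recall that the \emph{dominating number} $\dd$ is the least size of a cofinal subset of ${}^\omega\omega$ under the pointwise order, so $\aleph_1\leq\dd\leq2^{\aleph_0}$. We write $\cof([\kappa]^{\aleph_0})$ for the least size of a family of countable subsets of $\kappa$ that is cofinal under inclusion. Our main result is the following.

\begin{theorem}\label{t:main}
Let $\lambda\geq\dd$, and let $\kappa\leq\lambda$ be an infinite cardinal with $\cof([\kappa]^{\aleph_0})\leq\lambda$. Then some field of characteristic $p$ and cardinality $\lambda$ has a free automorphism group of rank $\lambda^\kappa$.
\end{theorem}

The choice $\kappa=\aleph_0$ is always allowed, and $\kappa=\lambda$ is allowed if $\lambda^{\aleph_0}=\lambda$. One of these two choices gives a rank greater than $\lambda$. So above $\dd$ the first part of Question \ref{q:main} needs no assumption on cofinality or cardinal arithmetic.

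\begin{corollary}\label{c:main}
Let $\lambda\geq\dd$. Then some field of characteristic $p$ and cardinality $\lambda$ has a free automorphism group of rank greater than $\lambda$. If $\cof([\lambda]^{\aleph_0})=\lambda$ or $2^\lambda=\lambda^{\aleph_0}$, then the rank can be taken to be $2^\lambda$. \qed
\end{corollary}

This contains Theorem \ref{t:LS}. It has the following further consequences.
\begin{itemize}
\item If $\dd=\aleph_1$, in particular under the Continuum Hypothesis, then a rank greater than $\lambda$ occurs if and only if $\lambda$ is uncountable. In general, a cardinal as in \cite[Question 5.2]{LS} must lie below $\dd$.
\item If $\dd=\aleph_1$, then rank $2^{\aleph_n}$ occurs at $\aleph_n$ for all $0<n<\omega$, however large the continuum is.
\item Rank $2^\lambda$ occurs at every uncountable strong limit cardinal $\lambda$, because then $\lambda^{\aleph_0}\in\{\lambda,2^\lambda\}$. Under the Generalized Continuum Hypothesis it occurs at every uncountable cardinal.
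\end{itemize}

Corollary \ref{c:main} contradicts a statement in the literature. Suppose that $\lambda=\sum_{n<\omega}\lambda_n$ is uncountable and that the cardinals $2^{\lambda_n}$ are strictly increasing. According to \cite[Remark 5.2]{Sh744} and \cite[Conclusion 4.5(2)]{Sh771}, no structure of cardinality $\lambda$ has a free automorphism group of cardinality greater than $\sum_n2^{\lambda_n}$. This is quoted as \cite[Theorem 1.3]{LS} and used in \cite[Corollary 1.5]{LS}. By Corollary \ref{c:main}, it is false whenever $\lambda$ is a strong limit, for instance for $\lambda=\beth_\omega$. The strategy of \cite{Sh744,Sh771} is to find non-trivial automorphisms converging to the identity and then to solve infinite systems of equations with these parameters. Our groups do contain such sequences, but the infinite products formed from them diverge (Example \ref{e:diverge}). The strategy does prove the following.

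\begin{theorem}\label{t:ctble}
Let $\lambda$ be an uncountable cardinal of countable cofinality, and let $G$ be the automorphism group of a structure of cardinality $\lambda$.
\begin{enumerate}
\item If $G$ is free, then $|G|\leq\lambda^\kappa$ for some $\kappa<\lambda$.
\item If $G$ is free abelian and $\lambda$ is a strong limit, then $|G|\leq\lambda$.
\end{enumerate}
\end{theorem}

If $\lambda$ is not a strong limit, then (1) gives Shelah's bound. So his statement fails exactly at the strong limits, and by (2) it remains true there for free abelian groups. Theorems \ref{t:main} and \ref{t:ctble} together answer the second part of Question \ref{q:main} for a wide range of cardinals.

\begin{corollary}\label{c:class}
Assume either that $\dd\leq\lambda\leq\aleph_\omega$, or that $\lambda\geq2^{\aleph_0}$ and the Singular Cardinal Hypothesis holds. Then the following are equivalent.
\begin{enumerate}
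\item Some field of characteristic $p$ and cardinality $\lambda$ has a free automorphism group of rank $2^\lambda$.
\item Either $\cof(\lambda)>\omega$, or $2^\lambda=\lambda^\kappa$ for some $\kappa<\lambda$.
\end{enumerate}
\end{corollary}

It is natural to hope for rank $2^\lambda$ at every $\lambda$ of uncountable cofinality, or at least at every such $\lambda$ above the continuum. The next result shows that this is too much to ask.

\begin{theorem}\label{t:limits}
Let $\lambda$ be an uncountable cardinal.
\begin{enumerate}
\item In some c.c.c.\ forcing extension, no field of cardinality $\lambda$ has a free automorphism group of rank $2^\lambda$.
\item If $\cof(\lambda)>\omega$ and $2^{\aleph_0}\leq\lambda<\lambda^{\aleph_0}$, then the same holds in a $\sigma$-closed forcing extension that satisfies the Continuum Hypothesis and preserves all cardinals above $2^{\aleph_0}$.
\end{enumerate}
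\end{theorem}

Since c.c.c.\ forcing preserves $\cof([\lambda]^{\aleph_0})=\lambda$, part (1) shows that $\lambda\geq\dd$ cannot be omitted from Theorem \ref{t:main}. Part (2) shows that $\cof([\lambda]^{\aleph_0})=\lambda$ cannot be weakened to $\cof(\lambda)>\omega$ in Corollary \ref{c:main}. It applies to $\lambda=\aleph_{\omega+1}$ in Magidor's model \cite{Ma}, where $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}=\aleph_{\omega+2}$. By Corollary \ref{c:class}, any such example needs a failure of the Singular Cardinal Hypothesis.

We outline the proof of Theorem \ref{t:main}. Section \ref{s:fields} reduces it to the construction of closed permutation groups. As in \cite{LS}, we start from an inverse system of sets with limit $X$. The group used in \cite{LS} is the inverse limit of the associated free groups, which is free if countable sets of indices are bounded but in general contains infinite words. In Section \ref{s:free} we let the free group on $X$ act on trees of words in which later letters are recorded with greater precision, and we show that these actions exclude all infinite words. Section \ref{s:systems} counts the trees that are needed. The negative results are proved in Sections \ref{s:nonfree} and \ref{s:forcing}.

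The idea of letting the precision depend on the preceding word comes from the standard descriptions of the topology of free topological groups; see \cite{MS} for the non-archimedean case. Theorem \ref{t:closed} below may be compared with Graev's theorem \cite{Gr} that the free topological group on a compact space is complete.

\section{Representing closed groups as automorphism groups}\label{s:fields}

Permutations act on the right. The group $\Sym(\Omega)$ carries the topology of pointwise convergence. We use the following known result, which rests on \cite{FK} and \cite[Main Theorem B]{KS}; see \cite[Sections 1 and 2]{LS}.

\begin{theorem}\label{t:fields}
Let $\lambda$ be infinite, and let $\mathcal M$ be a structure of cardinality at most $\lambda$ in a language of cardinality at most $\lambda$. Then there is a field $K$ of characteristic $p$ and cardinality $\lambda$ with $\Aut(K)\cong\Aut(\mathcal M)$.
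\end{theorem}

\begin{proposition}\label{p:fields}
Let $\lambda$ be infinite. A group is isomorphic to the automorphism group of a field of characteristic $p$ and cardinality $\lambda$ if and only if it is isomorphic to a closed subgroup of $\Sym(\lambda)$.
\end{proposition}

\begin{proof}
The automorphism group of any structure with domain $\lambda$ is closed in $\Sym(\lambda)$. Conversely, let $G$ be closed. Equip $\lambda$ with one relation for each orbit of $G$ on finite tuples. There are at most $\lambda$ relations, and a permutation preserves them all if and only if it agrees on each finite set with an element of $G$. So this structure has automorphism group $G$, and Theorem \ref{t:fields} applies.
\end{proof}

A closed subgroup of $\Sym(\Omega)$ with $|\Omega|\leq\lambda$ becomes a closed subgroup of $\Sym(\lambda)$ when we add fixed points.

\section{Representing free groups as closed groups}\label{s:free}

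Let $D$ be a directed set. An \emph{inverse system} over $D$ consists of sets $A_s$ for $s\in D$ and maps $f_{s,t}\colon A_t\to A_s$ for $s\leq t$, with $f_{s,s}=\mathrm{id}$ and $f_{s,t}\circ f_{t,u}=f_{s,u}$. Its \emph{limit} is the set of all $x\in\prod_sA_s$ with $f_{s,t}(x(t))=x(s)$ whenever $s\leq t$. We write $F(A)$ for the free group on a set $A$ and $|w|$ for the length of the reduced word representing $w$.

\begin{definition}
A \emph{gauge} in $D$ is a sequence $\sigma=\langle\sigma(i)\mid 1\leq i<\omega\rangle$ in $D$ with $\sigma(i)\leq\sigma(i+1)$ for all $i$. Gauges are ordered pointwise, and $\dd(D)$ is the least size of a cofinal set of gauges. For $r\geq1$, the \emph{truncation} $\sigma^r$ is the gauge given by $\sigma^r(i)=\sigma(\min\{i,r\})$.
\end{definition}

\begin{theorem}\label{t:closed}
Let $\lambda$ be infinite, and let $X\neq\emptyset$ be the limit of an inverse system over $D$. If $|D|\leq\lambda$, $\dd(D)\leq\lambda$ and $|A_s|\leq\lambda$ for all $s\in D$, then $F(X)$ is isomorphic to a closed subgroup of $\Sym(\lambda)$.
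\end{theorem}

Fix such a system for the rest of this section. Shrinking the sets $A_s$ does not change the limit if we keep all values $x(s)$, so we may assume $A_s=\{x(s)\mid x\in X\}$. Let $\pi_s\colon F(X)\to F(A_s)$ and $h_{s,t}\colon F(A_t)\to F(A_s)$ be the homomorphisms induced by $x\mapsto x(s)$ and by $f_{s,t}$. Each $\pi_s$ is onto.

For a gauge $\sigma$, let $T_\sigma$ be the set of finite sequences
\[
v=\langle(a_1,\varepsilon_1),\dots,(a_r,\varepsilon_r)\rangle,\qquad r\geq 0,\quad a_i\in A_{\sigma(i)},\quad\varepsilon_i\in\{1,-1\},
\]
for which there is no $i<r$ with both $\varepsilon_{i+1}=-\varepsilon_i$ and $f_{\sigma(i),\sigma(i+1)}(a_{i+1})=a_i$. We write $|v|=r$. For such $v$, for $x\in X$ and for $\varepsilon\in\{1,-1\}$, define $v\cdot x^\varepsilon$ as follows.
\begin{itemize}
\item If $r\geq1$ and $(a_r,\varepsilon_r)=(x(\sigma(r)),-\varepsilon)$, delete the last entry of $v$.
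\item Otherwise, append the entry $(x(\sigma(r+1)),\varepsilon)$ to $v$.
\end{itemize}
In both cases the result lies in $T_\sigma$.

\begin{proposition}
These rules define an action of $F(X)$ on $T_\sigma$.
\end{proposition}

\begin{proof}
We check that $x^{-\varepsilon}$ undoes $x^\varepsilon$. If $x^\varepsilon$ appends an entry to $v$, then $x^{-\varepsilon}$ deletes it. Suppose that $x^\varepsilon$ deletes the last entry $(x(\sigma(r)),-\varepsilon)$ of $v$. As $v\in T_\sigma$, the preceding entry, if there is one, is not $(x(\sigma(r-1)),\varepsilon)$. So $x^{-\varepsilon}$ appends $(x(\sigma(r)),-\varepsilon)$ again.
\end{proof}

We write $|w|_\sigma$ for the length of $\emptyset\cdot w$, computed in $T_\sigma$. If $\sigma$ is constant with value $s$, then $T_\sigma$ is the set of reduced words over $A_s$, and $w$ acts on it as right multiplication by $\pi_s(w)$. More generally, the action of $x$ on $T_{\sigma^r}$ depends only on $x(\sigma(r))$. Hence the action on $T_{\sigma^r}$ factors through $\pi_{\sigma(r)}$, and $|W|_{\sigma^r}$ makes sense for words $W$ over $A_{\sigma(r)}$.

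\begin{lemma}\label{l:compare}
Let $\sigma\leq\tau$ be gauges. There is an $F(X)$-equivariant map $\rho\colon T_\tau\to T_\sigma$ with $|\rho(v)|\leq|v|$ for all $v$, and with $\rho(v)=v$ whenever $\sigma(i)=\tau(i)$ for all $i\leq|v|$. In particular, $|w|_\sigma\leq|w|_\tau$ for all $w\in F(X)$.
\end{lemma}

\begin{proof}
Given $v=\langle(a_1,\varepsilon_1),\dots,(a_r,\varepsilon_r)\rangle\in T_\tau$, choose $x_i\in X$ with $x_i(\tau(i))=a_i$, and put
\[
\rho(v)=\emptyset\cdot x_1^{\varepsilon_1}\cdots x_r^{\varepsilon_r}\in T_\sigma.
\]
The $i$-th letter acts on a sequence of length less than $i$. Its effect therefore depends only on $\varepsilon_i$ and $x_i(\sigma(i))$, and the latter is determined by $a_i$. So $\rho$ is well defined, and clearly $|\rho(v)|\leq r$. If $\sigma$ and $\tau$ agree up to $r$, then every letter appends and $\rho(v)=v$.

If $x^\varepsilon$ appends an entry to $v$, then $\rho(v\cdot x^\varepsilon)=\rho(v)\cdot x^\varepsilon$ by definition. If it deletes one, apply the previous sentence to $v\cdot x^\varepsilon$ and $x^{-\varepsilon}$. Thus $\rho$ is equivariant. The last assertion follows since $\rho(\emptyset)=\emptyset$.
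\end{proof}

\begin{lemma}\label{l:noreturn}
Let $\sigma$ be a gauge and $r\geq1$. Let $W$ be a reduced word over $A_{\sigma(r)}$, and let $W'$ be a proper initial segment of $W$ with $|W'|_{\sigma^r}\geq r$. Then $|W|_{\sigma^r}\geq r+1$.
\end{lemma}

\begin{proof}
Apply the letters of $W$ one at a time, starting at $\emptyset\in T_{\sigma^r}$. Let $a^\varepsilon$ be the first letter after which the length is $r$. It belongs to $W'$, and it appends the entry $(a,\varepsilon)$ itself, because $\sigma^r(r)=\sigma(r)$. The next letter is not $a^{-\varepsilon}$, so it appends too, and it is again recorded unchanged. By induction, all remaining letters append, and there is at least one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:closed}]
Let $\Sigma$ be a cofinal set of at most $\lambda$ gauges that contains all constant gauges. Let $\Omega$ be the disjoint union of the sets $T_\sigma$ for $\sigma\in\Sigma$. Then $|\Omega|\leq\lambda$, and $F(X)$ acts on $\Omega$. The action is faithful, since a non-empty reduced word over $X$ stays reduced under $\pi_s$ once $s$ separates its finitely many letters. We identify $F(X)$ with its image in $\Sym(\Omega)$ and let $G$ be its closure. Then $G$ is a group that preserves each $T_\sigma$, and we must show $G=F(X)$.

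Each $g\in G$ agrees on any given finite subset of $\Omega$ with some $w\in F(X)$. It follows that $g$ acts on the tree of the constant gauge $s$ as right multiplication by some $g_s\in F(A_s)$, and that $h_{s,t}(g_t)=g_s$ for $s\leq t$. The map $g\mapsto g_s$ is a homomorphism extending $\pi_s$. Also $|g_s|\leq|g_t|$ for $s\leq t$.

\begin{claim}\label{cl:bounded}
For each $g\in G$, the lengths $|g_s|$ for $s\in D$ are bounded.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise there are $s_0\leq s_1\leq\cdots$ in $D$ with $|g_{s_k}|\to\infty$. Let $W_k$ be the reduced word for $g_{s_k}$, and let $L_k$ be its linearly ordered set of positions. We obtain $W_k$ from $W_{k+1}$ by applying $f_{s_k,s_{k+1}}$ to each letter and then repeatedly cancelling adjacent inverse letters. Fix one way of doing so, and identify $L_k$ with the set of surviving positions in $L_{k+1}$. Then $L=\bigcup_kL_k$ is an infinite linear order.

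For $\ell\in L_k$, let $W_k^{\leq\ell}$ and $W_k^{\geq\ell}$ be the initial and final segments of $W_k$ that end and begin at $\ell$. A surviving position never lies between the two members of a cancelled pair. Hence, for $k\leq m$ and $\ell\in L_k$,
\begin{equation}\label{eq:prefix}
h_{s_k,s_m}(W_m^{\leq\ell})=W_k^{\leq\ell}\quad\text{and}\quad h_{s_k,s_m}(W_m^{\geq\ell})=W_k^{\geq\ell}\quad\text{in }F(A_{s_k}).
\end{equation}
The order $L$ contains an infinite strictly monotone sequence. Replacing $g$ by $g^{-1}\in G$ reverses all these orders and preserves \eqref{eq:prefix}. So we may assume that there are $\ell_1<\ell_2<\cdots$ in $L$.

Choose $k_1\leq k_2\leq\cdots$ with $\ell_r,\ell_{r+1}\in L_{k_r}$. Define a gauge by $\sigma(r)=s_{k_r}$, and put $U_r=W_{k_r}$. We show by induction on $r\geq1$ that
\begin{equation}\label{eq:deep}
|U_r^{\leq\ell_r}|_{\sigma^r}\geq r.
\end{equation}
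For $r=1$, the gauge $\sigma^1$ is constant and the word is non-empty and reduced. Assume \eqref{eq:deep} for $r$. Pick $w\in F(X)$ with $\pi_{\sigma(r+1)}(w)=U_{r+1}^{\leq\ell_{r+1}}$. By \eqref{eq:prefix} we have $\pi_{\sigma(r)}(w)=U_r^{\leq\ell_{r+1}}$. Since $\sigma^r\leq\sigma^{r+1}$ and $\ell_r<\ell_{r+1}$, Lemmas \ref{l:compare} and \ref{l:noreturn} give
\[
|U_{r+1}^{\leq\ell_{r+1}}|_{\sigma^{r+1}}=|w|_{\sigma^{r+1}}\geq|w|_{\sigma^r}=|U_r^{\leq\ell_{r+1}}|_{\sigma^r}\geq r+1.
\]
This completes the induction. By Lemma \ref{l:noreturn} again, $|U_r|_{\sigma^r}\geq r+1$ for all $r\geq1$.

Now choose $\tau\in\Sigma$ with $\sigma\leq\tau$, and let $r\geq1$ be at least the length of $\emptyset\cdot g$ in $T_\tau$. Take $w\in F(X)$ that agrees with $g$ at the root of $T_\tau$ and at the root of the tree of the constant gauge $\sigma(r)$. Then $\pi_{\sigma(r)}(w)=U_r$. As $\sigma^r\leq\tau$, we get
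\[
r\geq|w|_\tau\geq|w|_{\sigma^r}=|U_r|_{\sigma^r}\geq r+1,
\]
a contradiction.
\end{proof}

The next step is taken from the proof of \cite[Theorem 3.1]{LS}.

\begin{claim}\label{cl:word}
For each $g\in G$ there is $w\in F(X)$ with $\pi_s(w)=g_s$ for all $s\in D$.
\end{claim}

\begin{proof}[Proof of the Claim]
By Claim \ref{cl:bounded}, there is $u\in D$ for which $n=|g_u|$ is maximal. For $u\leq s\leq t$, both $g_s$ and $g_t$ have length $n$. So no cancellation occurs when $h_{s,t}$ is applied to the reduced word for $g_t$. Its $i$-th letter is mapped to the $i$-th letter of $g_s$, with the same exponent $\varepsilon_i$. As the indices $s\geq u$ are cofinal in $D$, these $i$-th letters determine an element $x_i\in X$. Put $w=x_1^{\varepsilon_1}\cdots x_n^{\varepsilon_n}$.
\end{proof}

\begin{claim}\label{cl:kernel}
If $g\in G$ and $g_s=1$ for all $s\in D$, then $g$ is the identity.
\end{claim}

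\begin{proof}[Proof of the Claim]
Let $\tau\in\Sigma$ and $v\in T_\tau$. Choose $r\geq1$ with $|v|,|v\cdot g|\leq r$, and $w\in F(X)$ with $v\cdot w=v\cdot g$ and $\pi_{\tau(r)}(w)=g_{\tau(r)}=1$. Then $w$ acts trivially on $T_{\tau^r}$. The map $\rho\colon T_\tau\to T_{\tau^r}$ of Lemma \ref{l:compare} fixes all sequences of length at most $r$. Hence
\[
v\cdot g=\rho(v\cdot w)=\rho(v)\cdot w=\rho(v)=v.\qedhere
\]
\end{proof}

Given $g\in G$, take $w$ as in Claim \ref{cl:word}. Claim \ref{cl:kernel} applies to $gw^{-1}$, so $g=w\in F(X)$.
\end{proof}

\section{Inverse systems with few gauges}\label{s:systems}

If every countable subset of $D$ is bounded, then the constant gauges are cofinal, and we are in the situation of \cite{LS}. We now apply Theorem \ref{t:closed} to the directed set $[\kappa]^{<\aleph_0}$ of finite subsets of $\kappa$.

\begin{lemma}\label{l:count}
If $\kappa$ is infinite, then $\dd([\kappa]^{<\aleph_0})\leq\dd\cdot\cof([\kappa]^{\aleph_0})$.
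\end{lemma}

\begin{proof}
Let $\mathcal U$ be a cofinal family of countably infinite subsets of $\kappa$ of least size, and enumerate each $u\in\mathcal U$ as $\{\alpha^u_n\mid n<\omega\}$. Let $\mathcal F\subseteq{}^\omega\omega$ be a pointwise cofinal set of $\dd$ increasing functions. For $u\in\mathcal U$ and $f\in\mathcal F$, put $\sigma_{u,f}(i)=\{\alpha^u_n\mid n<f(i)\}$. Given a gauge $\sigma$, first choose $u\supseteq\bigcup_i\sigma(i)$. Then $\sigma\leq\sigma_{u,f}$ for every sufficiently large $f$.
\end{proof}

Give $\lambda$ the discrete topology and ${}^\kappa\lambda$ the product topology.

\begin{proposition}\label{p:closedsets}
Let $\kappa$ and $\lambda$ be as in Theorem \ref{t:main}, and let $X\subseteq{}^\kappa\lambda$ be closed and non-empty. Then $F(X)$ is isomorphic to the automorphism group of a field of characteristic $p$ and cardinality $\lambda$.
\end{proposition}

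\begin{proof}
For finite $s\subseteq\kappa$ let $A_s=\{x\res s\mid x\in X\}$, and let the maps $f_{s,t}$ be restrictions. Since $X$ is closed, $x\mapsto\langle x\res s\mid s\in[\kappa]^{<\aleph_0}\rangle$ is a bijection from $X$ onto the limit. Apply Lemma \ref{l:count}, Theorem \ref{t:closed} and Proposition \ref{p:fields}.
\end{proof}

Theorem \ref{t:main} is the case $X={}^\kappa\lambda$. Taking other closed sets, we see that freeness does not restrict the possible numbers of automorphisms.

\begin{corollary}
Let $\cof([\lambda]^{\aleph_0})=\lambda\geq\dd$, and let $\nu$ be infinite. Some field of characteristic $p$ and cardinality $\lambda$ has a free automorphism group of rank $\nu$ if and only if some structure of cardinality $\lambda$ has exactly $\nu$ automorphisms.
\end{corollary}

\begin{proof}
One direction is trivial. For the other, if $\mathcal M$ has domain $\lambda$, then the set $\{(g,g^{-1})\mid g\in\Aut(\mathcal M)\}$ is closed in ${}^\lambda\lambda\times{}^\lambda\lambda\cong{}^\lambda\lambda$.
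\end{proof}

\begin{example}\label{e:diverge}
Let $\lambda\geq\dd$ and $X={}^\omega\lambda$, and let $F(X)\leq\Sym(\Omega)$ be the closed group constructed above. Suppose that $x_n\to x$ in $X$ with $x_n\neq x$ for all $n$. The effect of a generator on a given point of $\Omega$ depends on only finitely many of its coordinates. So the non-trivial elements $g_n=x_nx^{-1}$ converge to the identity.

However, there is $\sigma\in\Sigma$ such that $\sigma(i)$ separates $x$ from each of $x_0,\dots,x_i$ for all $i$. In $T_\sigma$, the sequence $\emptyset\cdot g_0g_1\cdots g_n$ has length $2n+2$. Thus the products $g_0g_1\cdots g_n$ diverge. The same argument applies to every subsequence of $\langle g_n\mid n<\omega\rangle$.
\end{example}

\section{Closed groups that are not free}\label{s:nonfree}

The next lemma combines the method of equations from \cite{Sh744} with the length argument of Dudley \cite{Du}. Let $G\leq\Sym(\Omega)$ be free or free abelian, and let $\|\cdot\|$ be word length with respect to a basis. Then
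\begin{equation}\label{eq:power}
\|y^k\|\geq\|y\|+k-1\qquad\text{for }y\neq1\text{ and }k\geq1.
\end{equation}
Given a sequence $\langle g_n\mid n<\omega\rangle$ in $G$, put $M_n=\prod_{i<n}(\|g_i\|+3)$. For $\xi\in\Omega$, let $B_n(\xi)$ be the finite set of images of $\xi$ under products of at most $M_n$ factors from $\{g_i^{\pm1}\mid i<n\}$. Call $n$ \emph{good for $\xi$} if every $g_m$ with $m\geq n$ fixes $B_n(\xi)$ pointwise.

\begin{lemma}\label{l:equations}
If $G$ is closed and $g_n\neq1$ for all $n$, then there is a point $\xi\in\Omega$ for which only finitely many $n$ are good.
\end{lemma}

\begin{proof}
Assume not, and put $k_j=\|g_j\|+2$. For $j\leq N$ define $y^N_j$ by downward recursion:
\[
y^N_N=1,\qquad y^N_j=g_j\,(y^N_{j+1})^{k_j}.
\]
As a formal word in $g_j,\dots,g_{n-1}$, the element $y^n_j$ has at most $M_n$ letters. For $N\geq n$, the word for $y^N_j$ arises from this word by inserting copies of $y^N_n$, which lies in the group generated by the $g_m$ with $m\geq n$.

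Suppose that $n\geq j$ is good for $\xi$, and apply $y^N_j$ or its inverse to $\xi$ factor by factor. The current point always lies in $B_n(\xi)$, so the inserted copies have no effect. Thus $\xi\cdot(y^N_j)^{\pm1}=\xi\cdot(y^n_j)^{\pm1}$ for all $N\geq n$. It follows that $y^N_j$ converges to a permutation $y_j$ as $N\to\infty$. We have $y_j\in G$ and $y_j=g_jy_{j+1}^{k_j}$.

If $y_{j+1}\neq1$, then \eqref{eq:power} gives $\|y_j\|\geq\|y_{j+1}\|+k_j-1-\|g_j\|>\|y_{j+1}\|$. If $y_{j+1}=1$, then $y_j=g_j\neq1$, and again $\|y_j\|>\|y_{j+1}\|$. This is an infinite descending sequence of natural numbers.
\end{proof}

\begin{corollary}\label{c:nonfree}
Let $G\leq\Sym(\Omega)$ be closed, and let $g_n\in G\setminus\{1\}$ for $n<\omega$. In each of the following cases, $G$ is neither free nor free abelian.
\begin{enumerate}
\item $\Omega$ is the union of sets $\Omega_0\subseteq\Omega_1\subseteq\cdots$ such that $\Omega_n$ is invariant under $g_i^{\pm1}$ for $i<n$ and is fixed pointwise by $g_m$ for $m\geq n$.
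\item $|\Omega|<\dd$ and $g_n\to1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $G$ is free or free abelian. In case (1), $n$ is good for $\xi$ whenever $\xi\in\Omega_n$, contrary to Lemma \ref{l:equations}.

In case (2), choose for each $\xi$ an increasing $f_\xi\in{}^\omega\omega$ such that $g_m$ fixes $B_{i+1}(\xi)$ pointwise whenever $m\geq f_\xi(i)$. Since $|\Omega|<\dd$, there is an increasing $f$ with $f(j)>j$ for all $j$ such that, for each $\xi$, we have $f(j)>f_\xi(f_\xi(j))$ for infinitely many $j$. Put $i_0=0$ and $i_{n+1}=f(i_n)$.

For each $\xi$ there are infinitely many $n$ with $i_{n+1}\geq f_\xi(i_n)$. Indeed, otherwise all large $n$ and all $j$ with $i_n\leq j<i_{n+1}$ would satisfy
\[
f(j)\leq i_{n+2}<f_\xi(i_{n+1})\leq f_\xi(f_\xi(i_n))\leq f_\xi(f_\xi(j)).
\]
The set $B_{n+1}(\xi)$ formed from the subsequence $\langle g_{i_n}\mid n<\omega\rangle$ is contained in the set $B_{i_n+1}(\xi)$ formed from the whole sequence. So $n+1$ is good for $\xi$ with respect to the subsequence whenever $i_{n+1}\geq f_\xi(i_n)$. This contradicts Lemma \ref{l:equations}.
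\end{proof}

Together with Example \ref{e:diverge}, this shows that $\dd$ is the exact threshold for the phenomenon behind our construction.

\begin{corollary}
The least $\lambda$ such that some closed free subgroup of $\Sym(\lambda)$ contains a convergent sequence that is not eventually constant is $\dd$. \qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{t:ctble}]
We view $G$ as a closed subgroup of $\Sym(\lambda)$. Fix infinite cardinals $\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$.

(1) Suppose that $|G|>\lambda^\kappa$ for all $\kappa<\lambda$. On any set of size less than $\lambda$, two distinct elements of $G$ agree. So every such set is fixed pointwise by a non-trivial element of $G$. Recursively choose $\Omega_n$ of size $\lambda_n$ that contains $\lambda_n\cup\bigcup_{i<n}\Omega_i$ and is invariant under $g_i^{\pm1}$ for $i<n$, and then $g_n\in G\setminus\{1\}$ fixing $\Omega_n$ pointwise. By Corollary \ref{c:nonfree}(1), $G$ is not free.

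(2) Suppose that $G$ is abelian and $|G|>\lambda$. As $\lambda$ is a strong limit, there are at most $\lambda$ sets of the form $g\cap(\lambda_n\times\lambda_n)$. Hence some $g\in G$ has the property that for every $n$ there is $g'_n\in G\setminus\{g\}$ with the same intersection with $\lambda_n\times\lambda_n$. Then $g_n=g'_ng^{-1}$ converges to $1$. Let $\Omega_n$ be the set of points fixed by all $g_m$ with $m\geq n$. These sets are $G$-invariant because $G$ is abelian, so Corollary \ref{c:nonfree}(1) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:class}]
The implication from (1) to (2) is Theorem \ref{t:ctble}(1). For the converse, recall that $\cof([\aleph_n]^{\aleph_0})\leq\aleph_n$ for $n<\omega$. Under the Singular Cardinal Hypothesis, $\kappa^{\aleph_0}\leq2^{\aleph_0}\cdot\kappa^+$ for all infinite $\kappa$, and $\kappa^{\aleph_0}=\kappa$ if $\kappa\geq2^{\aleph_0}$ has uncountable cofinality \cite[Theorem 5.22]{Je}. So under either assumption, $\cof([\kappa]^{\aleph_0})\leq\lambda$ holds for all infinite $\kappa<\lambda$, and also for $\kappa=\lambda$ if $\cof(\lambda)>\omega$. Now apply Theorem \ref{t:main}.
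\end{proof}

\section{Forcing extensions without free groups of full rank}\label{s:forcing}

Both parts of Theorem \ref{t:limits} follow from one lemma, which uses the familiar symmetry of Cohen forcing under small changes of the generic function.

\begin{lemma}\label{l:forcing}
Assume that either $\theta=\mu=\aleph_0$, or $\theta=\aleph_1$ and $\mu>2^{\aleph_0}$. Let $\mu<\lambda<\chi$ be cardinals, where $\chi$ is a strong limit of cofinality $\mu^+$. Let $H\colon\chi\to2$ be generic over $\VV$ for the set $\PP$ of partial functions from $\chi$ to $2$ of size less than $\theta$. Then the following hold in $\VV[H]$.
\begin{enumerate}
\item $2^\lambda>\chi$.
\item Every closed $G\leq\Sym(\lambda)$ with $|G|>\chi$ contains non-trivial elements $h_i$, for $i<\mu$, such that each point of $\lambda$ is moved by $h_i$ for fewer than $\theta$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
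The forcing $\PP$ is ${<}\theta$-closed and has the $(2^{<\theta})^+$-chain condition. So it preserves $\mu$ and all cardinals and cofinalities above $\mu$. In $\VV[H]$ we have $2^\theta\geq\chi$, hence $2^\lambda\geq\chi^\lambda\geq\chi^{\cof(\chi)}>\chi$. This proves (1).

For (2), let $E$ be the set of restrictions of elements of $G$ to finite sets. Since $G$ is closed, it consists of the permutations all of whose finite restrictions lie in $E$. By the chain condition, $E$ has a name $\dot E$ that involves only conditions with domain contained in some set $S\in\VV$ of size at most $\lambda$.

In $\VV$ there are $\chi^\mu=\chi$ sets $R\subseteq\chi$ of size at most $\mu$. Counting nice names shows that, for each of them, $\VV[H\res(S\cup R)]$ contains at most $(2^\lambda)^\VV<\chi$ permutations of $\lambda$. So some $g\in G$ lies in none of these models. Take a name $\dot g$ for $g$ and a condition $q_0\subseteq H$ forcing that $\dot g$ is a permutation of $\lambda$ whose finite restrictions lie in $\dot E$.

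Call $d\subseteq\chi$ \emph{admissible} if $|d|<\theta$ and $d$ is disjoint from $S\cup\dom(q_0)$. Such a set lies in $\VV$. Let $H_d$ be obtained from $H$ by changing all values on $d$. Then $H_d$ is generic, $\VV[H_d]=\VV[H]$, $q_0\subseteq H_d$, and $H_d$ interprets $\dot E$ as $E$. Therefore the interpretation $g_d$ of $\dot g$ by $H_d$ belongs to $G$.

In $\VV[H]$, take a maximal family of pairwise disjoint admissible sets $d$ with $g_d\neq g$. Suppose that it has fewer than $\mu$ members. By the chain condition, some $R\in\VV$ of size at most $\mu$ covers its union and $\dom(q_0)$. By maximality, $g_d=g$ for all admissible $d$ disjoint from $R$. Every condition $q$ with $q\res(S\cup R)\subseteq H$ is contained in $H_d$ for such a set $d$. Hence $\xi\cdot g=\eta$ holds if and only if some condition $q$ with $q\res(S\cup R)\subseteq H$ forces $\xi\cdot\dot g=\eta$. This defines $g$ in $\VV[H\res(S\cup R)]$, a contradiction.

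So the family has distinct members $d_i$ for $i<\mu$. Put $h_i=g_{d_i}g^{-1}\neq1$. Given $\xi<\lambda$, choose $q\subseteq H$ deciding $\xi\cdot\dot g$. Then $h_i$ fixes $\xi$ unless $d_i$ meets $\dom(q)$, and this happens for fewer than $\theta$ indices $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limits}]
In both cases we use an extension $\VV[H]$ as in Lemma \ref{l:forcing}. By part (1) of the lemma and Proposition \ref{p:fields}, it suffices to show that no closed $G\leq\Sym(\lambda)$ with $|G|>\chi$ is free in $\VV[H]$. Given such a group, let the elements $h_i$ be as in part (2) of the lemma.

(1) Take $\theta=\mu=\aleph_0$. The forcing adds $\chi$ Cohen reals, so $\dd>\lambda$ in $\VV[H]$. Since $h_i\to1$, Corollary \ref{c:nonfree}(2) applies.

(2) Take $\theta=\aleph_1$, and let $\mu$ be the least cardinal with $\mu^{\aleph_0}>\lambda$. Then $2^{\aleph_0}<\mu\leq\lambda$. Also $\cof(\mu)=\omega$, as otherwise $\mu^{\aleph_0}=\sum_{\alpha<\mu}|\alpha|^{\aleph_0}\leq\lambda$. Hence $\mu<\lambda$. The forcing is $\sigma$-closed, forces the Continuum Hypothesis and preserves cardinals above $2^{\aleph_0}$. In particular, $\mu^{\aleph_0}>\lambda$ still holds in $\VV[H]$, where we now work.

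Each point is moved by only countably many $h_i$. So each orbit $O$ of the group generated by the $h_i$ is countable, and so is the set $I_O$ of those $i$ for which $h_i$ acts non-trivially on $O$. The branches of the tree ${}^{<\omega}\mu$ yield $\mu^{\aleph_0}$ countably infinite subsets of $\mu$ with pairwise finite intersections. Each $I_O$ has infinite intersection with at most $2^{\aleph_0}\leq\lambda$ of them, and there are at most $\lambda$ orbits. Hence there are distinct indices $i_0,i_1,\dots$ such that each $I_O$ contains only finitely many of them.

Put $g_n=h_{i_n}$, and let $\Omega_n$ be the union of the orbits that are fixed pointwise by all $g_m$ with $m\geq n$. By Corollary \ref{c:nonfree}(1), $G$ is not free.
\end{proof}

\section{Some questions}

In the model of Theorem \ref{t:limits}(2) we have $2^{\aleph_1}>\lambda$. This leaves the following case untreated.

\begin{question}
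Let $\mu$ be an uncountable strong limit cardinal of countable cofinality with $2^{\mu^+}>2^\mu>\mu^+$. Must some field of cardinality $\mu^+$ have a free automorphism group of rank $2^{\mu^+}$?
\end{question}

Theorem \ref{t:ctble}(2) shows that Corollary \ref{c:main} does not extend to free abelian groups. It is not clear how far this difference reaches.

\begin{question}
Let $\lambda\geq2^{\aleph_0}$ have uncountable cofinality. Must some field of cardinality $\lambda$ have a free abelian automorphism group of rank greater than $\lambda$?
\end{question}

\begin{question}
For which varieties of groups is the free object of rank $2^{\beth_\omega}$ the automorphism group of a field of cardinality $\beth_\omega$?
\end{question}

\end{document}
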